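\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\X}{\mathbb X}\newcommand{\h}{\mathfrak h}\newcommand{\fq}{\mathfrak q}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cP}{\mathcal P}\newcommand{\cW}{\mathcal W}
\newcommand{\cC}{\mathcal C}\newcommand{\cG}{\mathcal G}
\newcommand{\la}{\lambda}\newcommand{\La}{\Lambda}\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}\newcommand{\om}{\omega}\newcommand{\tv}{\tilde v}
\newcommand{\id}{\mathrm{id}}\newcommand{\Sh}{\mathrm{Sh}}\newcommand{\ov}{\overline}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\begin{center}
{\bf\Large Elliptic $q$-KZ Equation: Fundamental Solutions,\\[1mm]
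Heat Equation and Modular Relation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
By pairing two elliptic weight functions, we construct meromorphic integral solutions of the face type elliptic $q$-KZ equation for $\mathfrak{sl}_N$. We show that they form a fundamental system and give the inverse kernel explicitly. We then prove that they satisfy the $q$-deformed KZB heat equation and a three-term modular relation. The proofs also apply to $\mathfrak{sl}_2$ with generic highest weights, where they establish a conjecture of Felder and Varchenko.
\end{abstract}

\section{Introduction}

The elliptic weight functions enter the integrands of hypergeometric solutions to the elliptic $q$-KZ equation, also called the qKZB equation. For $\mathfrak{sl}_N$ they were found by Konno \cite{K1} and by Rim\'anyi, Tarasov and Varchenko \cite{RTV}. Konno used them to write a formal integral solution \cite[Theorem 6.3]{K1}. He conjectured that inserting a second weight function produces fundamental solutions \cite[\S7]{K2}.

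More is known for $\mathfrak{sl}_2$. Felder, Tarasov and Varchenko constructed actual solutions and computed their monodromy \cite{FTV1,FTV2}; see also \cite{MV}. Felder and Varchenko conjectured that these solutions satisfy a $q$-deformed heat equation \cite[\S2.3]{FV1}. In \cite{FV2} they proved the heat equation, an inversion formula and modular relations when the integrals are one-dimensional, and left the higher-dimensional case as an open problem. Etingof and Varchenko proved trigonometric versions of the first two identities for traces of intertwiners \cite{EV}. The affine traces satisfy the qKZB equations \cite{ESV,S2}, and Sun identified them with the integrals for the three-dimensional representation \cite{S1}. To our knowledge, the three elliptic identities have remained open for all integrals of dimension greater than one.

In this paper we prove them in every dimension. We treat two cases together: (A) vector representations of $\mathfrak{sl}_N$, as in \cite{K1}, and (B) Verma modules of $\mathfrak{sl}_2$, as in \cite{FV1}. The results are the following.
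\begin{itemize}
\item[1)] The pairing $F$ of two weight functions is meromorphic and solves the elliptic $q$-KZ equation for both nomes. Theorem \ref{main}.
\item[2)] $F$ is a fundamental solution and has an explicit inverse kernel. Corollary \ref{det}, Theorem \ref{inv} and Corollary \ref{complete}.
\item[3)] $F$ satisfies the heat equation. In case (B) this is the Felder--Varchenko conjecture, and we determine its constant. Theorem \ref{heat} and Corollary \ref{FVconj}.
\item[4)] $F$ satisfies the three-term modular relation. Theorem \ref{modular}.
\end{itemize}

We obtain 2)--4) from one argument. We compose either side of an identity with the expected inverse of $F$. The composite is elliptic in the spectral parameters up to constant multipliers, and it has no poles. It is therefore determined by a single residue, at which all integrations disappear. There the identity reduces to a known identity of the elliptic gamma function. This use of rigidity is in the spirit of Aganagic and Okounkov \cite{AO}.

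Our phase function is the $\mathfrak{sl}_N$ version of the one in \cite{FTV2}. In the integration variables it differs from that of \cite{K1} by powers and by theta functions of the second nome, and we prove Konno's conjecture in this normalization. The constant in 4) is shown to be non-zero but is not written out.

The plan is as follows. Section 2 fixes the special functions and the meaning of the integrals. Section 3 collects properties of the weight functions. In Section 4 we construct the solutions and study their residues. Sections 5, 6 and 7 contain the three identities. Two contour arguments are given in Appendices A and B.

Botta, Felder and Wang have announced integral solutions of the qKZB equations for quiver varieties; see \cite[\S1.2.1]{B}. That work may overlap with 1).

\section{Preliminaries}

We write $e(x)=e^{2\pi ix}$, $p=e(\tau)$, $q=e(\si)$ and $h=e(\ga)$, with $\Im\tau,\Im\si>0$. Parameters are generic unless otherwise stated. This means that they lie outside a countable union of proper analytic subsets, so $\ga$ may be real. All identities are identities of meromorphic functions.

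Let $\epsilon_1,\dots,\epsilon_N$ be the standard basis of $\C^N$. We set $\h=\{\la\in\C^N\mid\sum_i\la_i=0\}$, $\la_{ij}=\la_i-\la_j$ and $|\la|^2=(\la,\la)=\sum_i\la_i^2$. A vector of $\C^N$ is projected to $\h$ whenever it is added to an element of $\h$ or enters $(\,,\,)$. We denote by $\cQ$, $\cQ_+$, $\cP$ and $\rho$ the root lattice, its positive cone, the weight lattice and the Weyl vector.

\subsection{Theta and gamma functions}
We use
\begin{align*}
[x]=[x]_\tau&=\bigl(e(x/2)-e(-x/2)\bigr)\prod_{j\ge1}(1-p^je(x))(1-p^je(-x)),\\
G(x)=G(x;\tau,\si)&=-e(x/2)\prod_{j,k\ge0}\frac{1-p^{j+1}q^{k+1}e(-x)}{1-p^jq^ke(x)} .
\end{align*}
The product formulas give
\begin{gather}
[x+\tau]_\tau=-e(-x-\tau/2)[x]_\tau,\qquad G(x+\si)=-e\bigl(\tfrac{x+\si}2\bigr)[x]_\tau G(x),\label{shift}\\
G(x)G(-x)=-1/([x]_\tau[x]_\si),\label{g1}\\
G(x;\tau,\tau+\si)\,[x]_{\tau+\si}\,G(x;\tau+\si,\si)=G(x;\tau,\si).\label{g2}
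\end{gather}
We also need Jacobi's formula $[x/\tau]_{-1/\tau}={\rm const}\cdot e(x^2/2\tau)[x]_\tau$ and its analogue \cite[Theorem 4.1]{FV3}: for $\Im(\tau/\si)>0$,
\begin{equation}\label{g3}
G\bigl(-\tfrac x\tau;-\tfrac1\tau,-\tfrac\si\tau\bigr)\bigl[-\tfrac x\tau\bigr]_{-\si/\tau}\,
G\bigl(\tfrac x\si;\tfrac\tau\si,-\tfrac1\si\bigr)=e(P(x))\,G(x;\tau,\si),
\end{equation}
where $P(x)=\frac{x^3}{6\tau\si}-\frac{(\tau+\si-1)x^2}{4\tau\si}+(\text{terms of degree}\le1)$.

\subsection{Regularized integrals}
Consider a directed graph on $\{0,\dots,M\}$ with countably many edges and no loops. Each edge $\varepsilon:a\to b$ carries a number $c_\varepsilon$, and $\sum|c_\varepsilon|<\infty$. For a simple directed cycle $Z$ we put $c_Z=\prod_{\varepsilon\in Z}c_\varepsilon$. Let $t_0=1$ and let $\varphi$ be holomorphic on $(\C^\times)^M$. For small $s$ we set
\[
\mathcal J(s)=\oint_{|t_a|=1}\frac{\varphi(t)}{\prod_{\varepsilon:a\to b}(1-sc_\varepsilon t_a/t_b)}\prod_{a=1}^M\frac{dt_a}{2\pi it_a}.
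\]

\begin{lem}\label{graph}
$\mathcal J$ extends meromorphically to $s\in\C$, with poles only where some $s^{|Z|}c_Z=1$. The same holds jointly in holomorphic parameters, provided $\sum|c_\varepsilon|$ converges locally uniformly. Locally off this polar set, $|\mathcal J|$ is at most a constant times the maximum of $|\varphi|$ on a fixed compact set.
\end{lem}

This is a variant of Rains' meromorphy theorem \cite[\S10]{R}. We prove it in Appendix A. If all $c_Z\neq1$, we call $\mathcal J(1)$ the \emph{regularized integral}. It has three properties.
\begin{itemize}
\item It is invariant under rescaling of the $t_a$, by Cauchy's theorem for small $s$.
\item It equals the ordinary integral over any torus on which all $|c_\varepsilon t_a/t_b|<1$.
\item It is unchanged when factors of the denominator are cancelled against $\varphi$. Indeed, this changes $\mathcal J(s)$ by $s-1$ times a function regular at $s=1$.
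\end{itemize}

\section{Elliptic Weight Functions}

In this section we describe the weight functions in a notation that covers both cases.

\subsection{Combinatorial notations}
Fix $m\ge1$. The \emph{sites} $s=1,\dots,n$ carry spectral parameters $u_s$ and weights $\La_s$, with $\sum_s\La_s=Nm$. A \emph{state} is a sequence $I=(I_1,\dots,I_n)$ of vectors in $\R^N$ with sum $(m,\dots,m)$, of the following form.
\begin{itemize}
\item[(A)] $N\ge2$, all $\La_s=1$, and $I_s\in\{\epsilon_1,\dots,\epsilon_N\}$.
\item[(B)] $N=2$, $n\geq 2$, the $\La_s$ are generic real numbers, and $I_s=(k_s,\La_s-k_s)$ with $k_s\in\Z_{\ge0}$.
\end{itemize}
We put $I!=1$ in (A), $I!=\prod_sk_s!$ in (B), and $\X=\Z+\sum_s\Z\La_s$.

For $1\le l<N$ we take $lm$ \emph{variables} $v_a$ of level $l$. Their total number is $M=mN(N-1)/2$. Sites have level $N$ and $v_s=u_s$. Sites and variables are called \emph{nodes}, and $\La_a=1$ for a variable. We write $a\lessdot b$ if the level of $b$ exceeds that of $a$ by one.

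A \emph{filling} of $I$ distributes the nodes into rows $1,\dots,n$. Row $s$ contains the site $s$ and $I_{s,1}+\dots+I_{s,l}$ variables of level $l$.

Let $o$ be a total order $\prec$ on the sites. We write $\id$ for the natural order and $\bar o$ for the reverse of $o$. The order $o^+$ is obtained from $o$ by moving the first site to the end. We set
\[
\la^{(s)}=\la-\ga\sum_{r\succ s}I_r .
\]
If $r$ is first in $o$, then $(o,\la)$ and $(o^+,\la+\ga I_r)$ give the same $\la^{(s)}$ for all $s$.

Given a filling, let $U^o_I$ be the product of the following factors.
\begin{itemize}
\item For $a\lessdot b$ in different rows: $[v_b-v_a]$ if the row of $a$ comes first, and $[v_b-v_a+\ga\La_b]$ otherwise.
\item For $a\lessdot b$ in the same row $s$: the \emph{dynamical factor} $[v_b-v_a+\la^{(s)}_{ij}+\ga I_{s,j}]$. Here $j$ is the level of $b$ and $i$ is the lowest level in the row.
\item For variables $a,b$ of equal level, with the row of $a$ strictly first: $[v_b-v_a+\ga]/[v_b-v_a]$.
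\end{itemize}
The \emph{weight function} $W^o_I(v,u,\la;\tau)$ is the sum of $U^o_I$ over all fillings. It is symmetric within each level and regular at $v_a=v_b$. Each $\la_{ij}$ with $i<j$ occurs in exactly $m$ dynamical factors, so $W_I^o$ is $\cQ$-periodic in $\la$. Up to normalization it is the function of \cite[\S5]{K1} and \cite[\S2]{RTV} in (A), and that of \cite{FTV1} in (B).

\medskip\noindent{\it Example.} In (A) with $N=n=2$,
\[
W^\id_{(\epsilon_1,\epsilon_2)}=[u_1-v+\la_{12}+\ga][u_2-v],\qquad
W^\id_{(\epsilon_2,\epsilon_1)}=[u_1-v+\ga][u_2-v+\la_{12}].
\]

We draw an \emph{arrow} $a\to b$, with a linear form $\ell(a,b)$, in three cases:
\[
\ell(a,b)=\begin{cases}v_a-v_b&\text{if }b\lessdot a,\\
v_a-v_b-\ga\La_b&\text{if }a\lessdot b,\\
v_a-v_b+\ga&\text{if $a\ne b$ are variables of equal level.}\end{cases}
\]
An arrow is \emph{backward} if it ends in an earlier row than it starts. The non-dynamical factors in the numerator of $U^o_I$ are exactly the $\pm[\ell(a,b)]$ for the backward arrows.

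In (A), a directed triangle contains two variables of equal level. They lie in different rows, so one arrow of the triangle is backward. Hence $W_I^o$ vanishes when $\ell$ vanishes on a directed triangle. This is the \emph{wheel condition}.

\subsection{Triangular property}
Fill a state $L$ and arrange each row into a \emph{chain} $s\to a_1\to a_2\to\cdots$, by decreasing level in (A). Let $v_L$ be the point where $\ell=0$ along all chains. The variables of chain $s$ then equal $u_s$ in (A), and $u_s,u_s+\ga,\dots$ in (B). We write $L\le_oJ$ if, on each level, every initial segment of $o$ receives at least as many variables from $L$ as from $J$. Reversing $o$ reverses $\le_o$.

\begin{lem}[cf.\ {\cite[Proposition 5.1]{K1}}]\label{tri}
$W^o_J(v_L)=0$ unless $L\le_oJ$. Only one filling contributes to $W_L^o(v_L)$. As a function of $\la$, this value is a non-zero multiple of a product of factors $[\la_{ij}+\ga x]$ with $x\in\R$. The same holds at $p=0$.
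\end{lem}
\begin{proof}
In a contributing filling no arrow of a chain is backward. So every node of chain $s$ lies in a row $\succeq s$. This gives $L\le_oJ$, and for $J=L$ it forces rows and chains to coincide. The non-dynamical factors of that term do not vanish for generic $u$.
\end{proof}

\subsection{Transition property and orthogonality}
We set $Q^o_I(\la;\tau)=(p;p)_\infty^{2M}\prod_sQ(I_s,\la^{(s)})$, where in (A) and (B) respectively
\[
Q(\epsilon_i,\la)=\prod_{j>i}\frac{[\ga]}{[\la_{ij}][\la_{ij}-\ga]},\quad
Q((k,\La-k),\la)=\prod_{j=1}^k\frac{[\ga j][\ga(\La+1-j)]}{[\ga][\la_{12}+\ga(\La-k+1-j)][\la_{12}-\ga j]}.
\]
Note that $Q_I^{o}(\la)=Q_I^{o^+}(\la+\ga I_r)$ if $r$ is first in $o$. Choose $c_0$ so that all poles lie in $\la_{ij}\in\ga[-c_0,c_0]+\Z+\Z\tau$. The contour
\[
\cC_\tau=\h_\R+\tau\rho/N
\]
avoids the poles if $\Im\tau>Nc_0|\Im\ga|$. We then call it \emph{admissible}.

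\begin{prop}[\cite{K1,RTV,FTV1,FV1}]\label{known}
{\rm(1)} The space $\cW_\tau(\la)$ spanned by the $W^o_I$ does not depend on $o$. Exchanging two neighbours $r\prec s$ mixes only states that agree outside $r,s$. The coefficients are those of the two-site weight functions at $\la^{(s)}$, which are defined by the same formula without the condition on $\sum I_s$. They form the elliptic dynamical $R$-matrix.

{\rm(2)} The kernel $S(v,v')=\sum_JW^o_J(v,\la)\,Q^o_J(\la)\,W^{\bar o}_J(v',-\la)$ does not depend on $o$.
\end{prop}

In (A), part (1) is \cite[Theorem 2.2]{RTV} and \cite[Proposition 5.2]{K1}. By Lemma \ref{tri}, part (2) is equivalent to the orthogonality \eqref{orth} below, which is \cite[Proposition 5.4]{K1}; see also \cite[\S2]{RTV}. In (B), part (1) is the construction of the $R$-matrix in \cite{FTV1}. Part (2) is its symmetry with respect to the Shapovalov form \cite[\S2.6]{FV1}. The dictionary with \cite{FV1} is given in Sec.~\ref{secFV}.

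For a function $g$ with a simple pole at $0$ we put
\[
\Delta[g]=(-1)^{\#\{a\lessdot b\}}\prod_{a\to b}g(\ell(a,b))\Big/\prod_{a\ne b}g(v_a-v_b).
\]
The last product runs over ordered pairs of variables of equal level. Let $\Delta_L[g]$ be the value at $v_L$, with each of the $M$ factors $g(0)$ replaced by $\lim_{x\to0}2\pi ix\,g(x)$. We abbreviate $\Delta=\Delta[G]$ and $\Delta^\tau=\Delta[1/[\,\cdot\,]_\tau]$. Then
\begin{equation}\label{orth}
S(v_L,v_{L'})=(-1)^M\delta_{L,L'}/\Delta^\tau_L .
\end{equation}
Indeed, Lemma \ref{tri} for $o$ and for $\bar o$ gives the vanishing, and leaves one term for $L=L'$. In this term the factors joining different rows are those of $1/\Delta_L^\tau$. The dynamical factors give $(-1)^M$ times the $\la$-dependent denominator of $Q_L^o$. The rest of $Q_L^o$ is the contribution of the single rows to $1/\Delta^\tau_L$.

Equivalently, the form $\Sh(f,g)=(-1)^M\sum_Lf(v_L)g(v_L)\Delta^\tau_L$ on $\cW_\tau(\la)\times\cW_\tau(-\la)$ satisfies
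\begin{equation}\label{shap}
\Sh(W^o_I,W^{\bar o}_K)=\delta_{I,K}/Q^o_I(\la).
\end{equation}

\begin{lem}\label{irred}
An endomorphism of $\cW_\tau(\la)$ that is diagonal in the basis $\{W^o_I\}$ for every $o$ is a scalar.
\end{lem}
\begin{proof}
Any two states are connected by changes at neighbouring sites. By Proposition \ref{known}(1) it thus suffices to treat two sites. In the coordinates $f(v_L)$ the endomorphism is both upper and lower triangular, hence diagonal. Let $L$ be the minimal state. For every $J$, exactly one filling contributes to $W_J^o(v_L)$, and its term is non-zero. So every eigenvalue equals the $L$-th diagonal entry.
\end{proof}

\subsection{Quasi-periodicity}
Put $\tv_a=v_a+\ga l/2$ for a variable of level $l$, and $\tv_s=u_s+\ga(N-1+\La_s)/2$ for a site. Let $T_l$ be the sum of $\La_a\tv_a$ over level $l$, with $T_0=0$. We define
\begin{gather*}
V=\sum_{l=1}^N(T_l-T_{l-1})\epsilon_l,\qquad \fq_0=\sum_{a\lessdot b}(\tv_b-\tv_a)^2,\qquad
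\varpi(u)=\tfrac{N-1}N\sum_{r<s}\La_r\La_s(\tv_r-\tv_s)^2,\\
d^o_r(I,\la)=\frac{|\la^{(r)}-\ga I_r|^2-|\la^{(r)}|^2}{2\ga}+\frac{\ga(N-1)}{2N}\La_r\Bigl(\sum_{s\prec r}\La_s-\sum_{s\succ r}\La_s\Bigr).
\end{gather*}
Thus $d_r^o(I,\la)+(I_r,\la)$ is independent of $\la$, and $d_r^{\bar o}(I,-\la)=-d^o_r(I,\la)$. If $r$ is first in $o$, then
\begin{equation}\label{dfirst}
d^o_r(I,\la)=\frac{|\la|^2-|\la+\ga I_r|^2}{2\ga}-\frac\ga4\,\partial_r^2\varpi,\qquad \partial_r=\frac{\partial}{\partial u_r}.
\end{equation}
Let $\fq$ be the sum of the squared arguments in the numerator of $U^o_I$, minus the same sum for the denominator. It governs both the quasi-periodicity and the modular transformation of $W_I^o$.

\begin{lem}\label{quad}
We have $\fq=\fq_0-2(\la,V)+\xi^o_I(u,\la)$, where $\xi_I^o$ depends neither on $v$ nor on the filling. Moreover $\partial_r\xi^o_I=-2d^o_r(I,\la)$. If $r$ is first in $o$, then
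\begin{equation}\label{xicyc}
\xi_I^{o^+}(u,\la+\ga I_r)=\xi^o_I(u,\la)-\ga\,\partial_r\varpi .
\end{equation}
\end{lem}
\begin{proof}
The quadratic terms in $(v,u)$ agree. Let $a$ be a variable of level $l$ in row $s$. Write its factors as $\pm[\ast-v_a+c]$ and add the constants $c$. The dynamical factors give $\la^{(s)}_{l,l+1}+\ga I_{s,l+1}$. The others give $\ga\sum_{r\prec s}I_{r,l+1}+\ga\sum_{r\succ s}I_{r,l}$. The total is $\la_{l,l+1}+\ga m$, which proves the first claim.

Put $\langle I_r,I_s\rangle=\sum_{i\ne j}I_{r,i}I_{s,j}=\frac{N-1}N\La_r\La_s-(I_r,I_s)$. The constants in the factors $[u_r-\ast+c]$ add up to
\[
(I_r,\la)-\La_r\la_N+\ga\sum_{s\succ r}\langle I_r,I_s\rangle+\tfrac\ga2\langle I_r,I_r\rangle
=\tfrac\ga2(N-1)m\La_r-\La_r\la_N-d^o_r(I,\la).
\]
This proves the second claim.

For \eqref{xicyc} we may set $\tv_a=0$ for all variables. Let row $r$ contain $k$ variables of level $N-1$. Passing to $(o^+,\la+\ga I_r)$ changes $\fq$ by $2\ga(kT_N-(N-1)m\La_r\tv_r)$. Adding $2\ga(I_r,V)=2\ga(\frac{N-1}N\La_r-k)T_N$ gives $-\ga\partial_r\varpi$.
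\end{proof}

\section{Elliptic $q$-KZ Equation}

In this section we define the integrals, derive their difference equations and compute their most singular residue.

\subsection{Integral solutions}
Choose one filling of $I$ and define
\begin{equation}\label{defF}
F^{o,o'}_{IJ}(u,\la,\mu;\tau,\si)=\frac1{I!}\oint U^o_I(v,u,\la;\tau)\,W^{o'}_J(v,u,\mu;\si)\,\Delta(v,u)\,dv .
\end{equation}
This is a regularized integral in $t_a=e(v_a)$, with all sites merged into the vertex $0$. An arrow $a\to b$ gives one edge for each factor $1-p^jq^ke(\ell(a,b))$ in the denominator of $G(\ell(a,b))$. If the arrow is backward, we cancel the factors with $k=0$ against $U^o_I$. The denominators $[v_a-v_b]$ cancel by \eqref{g1}. Using a single term of one weight function to control the contour goes back to \cite{TV}.

We set $\Psi=e((\la,\mu)/\ga)F$ and denote by $\delta_r$ the $r$-th basis vector of $\C^n$.

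\begin{thm}\label{main}
{\rm(1)} $F$ is entire in $\la,\mu$. It is meromorphic in $e(u_s)\in\C^\times$, in $|p|,|q|<1$ and in $\ga$. It satisfies $F^{o,o'}_{IJ}(u,\la,\mu;\tau,\si)=F^{o',o}_{JI}(u,\mu,\la;\si,\tau)$. The $F^{o,o'}$ are the matrices of one bilinear form on $\cW_\tau(\la)\times\cW_\si(\mu)$.

{\rm(2)} The poles of $F^{o,\bar o}$ in $u$ lie on the hyperplanes
\[
u_r-u_s\in\ga\X+j\tau+k\si+\Z,\qquad r\neq s,\quad j,k\ge0,\quad (j,k)\ne(0,0).
\]

{\rm(3)} If $r$ is first in $o$, then
\begin{equation}\label{E1}
\Psi^{o,o'}_{IJ}(u+\si\delta_r,\la,\mu)=e\bigl(d^{o'}_r(J,\mu)\bigr)\,\Psi^{o^+,o'}_{IJ}(u,\la+\ga I_r,\mu).
\end{equation}
If $r$ is first in $o'$, then
\begin{equation}\label{E2}
\Psi^{o,o'}_{IJ}(u+\tau\delta_r,\la,\mu)=e\bigl(d^{o}_r(I,\la)\bigr)\,\Psi^{o,o'^+}_{IJ}(u,\la,\mu+\ga J_r).
\end{equation}
\end{thm}
\begin{proof}
(1) If $c_Z$ involves $p$, $q$ or $u$, then $c_Z\ne1$ generically. Any other cycle has no backward arrow, so it stays in one row $s$. Then $c_Z=h^{-1}$ in (A). In (B), $c_Z$ is $h^j$ with $j\ge2$, or $h^{j-\La_s}$ with $0\le j<k_s$. Hence Lemma \ref{graph} applies.

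Now expand $W^{o'}_J$ into fillings, and cancel also the factors that belong to their backward arrows. We obtain
\[
F_{IJ}^{o,o'}=\frac1{I!\,J!}\sum_w\oint U^o_I(v)\,U^{o'}_J(wv)\,\Delta\,dv ,
\]
where $w$ runs over the level-preserving permutations. This expression is symmetric. By \eqref{defF}, $F$ is linear in $W_J^{o'}$. By the symmetry it is also linear in $W_I^o$.

(2) In the last formula, an edge without $p$ and $q$ is backward for neither filling. A path of such edges from site $r$ to site $s$ forces $r\preceq s$ in both orders. For $o'=\bar o$ this means $r=s$. So every $c_Z$ that depends on $u$ contains $p$ or $q$.

(3) Replace $u_r$ by $u_r+\si$ in \eqref{defF}, and shift the variables of row $r$ by $\si$. The factors of $U_I^o\Delta$ inside row $r$, and those outside it, do not change. They agree with the factors for $(o^+,\la+\ga I_r)$.

Let $a$ be in row $r$ and $b$ outside. By \eqref{shift} and \eqref{g1}, the shifted factors of $U^o_I\Delta$ joining $a$ and $b$ become those of $U^{o^+}_I\Delta$, with the same edges. They are multiplied by $1$ if the levels are equal, and by $-e(\tv_a-\tv_b+\si/2)$ if the levels are adjacent.

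The multiplier of $W^{o'}_J$ follows from \eqref{shift} and Lemma \ref{quad}. The term $\fq_0$ gives the inverses of the multipliers just found. Since $V$ is shifted by $\si I_r$, the other two terms give $e((I_r,\mu)+d^{o'}_r(J,\mu))$. This proves \eqref{E1}, and \eqref{E2} follows by symmetry.
\end{proof}

For fixed $o'$, $J$ and $\mu$, the functions
\begin{equation}\label{sol}
\psi^o_I(u,\la)=e\Bigl(-\sum_ru_r\,d^{o'}_r(J,\mu)/\si\Bigr)\Psi^{o,o'}_{IJ}(u,\la,\mu)
\end{equation}
transform by the $R$-matrix when $o$ changes. They also satisfy $\psi^o_I(u+\si\delta_r,\la)=\psi^{o^+}_I(u,\la+\ga I_r)$. These two properties are the face type elliptic $q$-KZ equation in the form \cite[Lemma 6.1]{K1}, up to gauge and the scalar factor of the $R$-matrix. Equation \eqref{E2} gives the monodromy. Our $h$ and $q$ correspond to $q^{-2}$ and $q^\kappa$ of \cite{K1}, so the regime considered there is $\Im\ga<0$.

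\subsection{Residues}
We write $\mu\to\infty$ if $\Im\mu_{l,l+1}\to+\infty$ for all $l$.

\begin{prop}\label{expand}
We have
\[
F^{o,o'}_{IJ}=(-1)^M\sum_LW^o_I(v_L,\la;\tau)\,W_J^{o'}(v_L,\mu;\si)\,\Delta_L+(\text{finitely many remainders}).
\]
A remainder is an iterated residue of the integrand along chains with fewer than $M$ variables in total, integrated over the other variables. In the graph of this integral, every edge leaving $0$ carries a factor $p$ or $q$. At $p=q=0$, each remainder times $e(m(\rho,\mu))$ tends to $0$ as $\mu\to\infty$.
\end{prop}

We prove this in Appendix B. Combining it with Lemma \ref{tri}, we obtain

\begin{cor}\label{det}
The matrix $F_\infty(\la)=\lim_{\mu\to\infty}e(m(\rho,\mu))F^{o,o'}|_{p=q=0}$ exists. Its determinant is a non-zero multiple of a product of factors $\sin\pi(\la_{ij}+\ga x)$ with $x\in\R$. In particular $\det F^{o,o'}\not\equiv0$.
\end{cor}

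We next choose a state $A$ and two polynomials $Y(u)$, $E(u)$. In (A) let $A_s=\epsilon_l$ for $s\equiv l\bmod N$, and
\[
Y=\prod(u_s-u_{s+1}-\ga),\qquad E=\prod(u_s-u_{s+1}-\ga)^{N-l-1}.
\]
The products run over $s\equiv l\bmod N$ with $1\le l<N$. In (B) let $A$ be the state with $k_1=m$, and put $Y=u_1-u_2+\ga(m-1-\La_2)$, $E=1$. Let $u^*$ be a generic point at which all factors of $Y$ vanish.

We say that a bilinear form $B$ has \emph{leading coefficient} $\chi(u)$ if the following holds for all $I,K$. The functions $YE^2\chi$ and $YB^{\id,\id}_{IK}$ are holomorphic at $u^*$, and
\[
YB^{\id,\id}_{IK}=Y\chi\,W^\id_I(v_A)\,W_K^\id(v_A)\quad\text{at }u=u^*.
\]

\begin{lem}\label{lead}
{\rm(1)} Near $u^*$, $W^o_J(v_A)$ is divisible by $E$, and by $YE$ if $o=\ov\id$. The functions $W_A^\id(v_A)/E$, $YE^2\Delta_A$ and $YE^2\Delta_A^\tau$ are holomorphic and non-zero at $u^*$.

{\rm(2)} The forms $F$ and $\Sh$ have leading coefficients $(-1)^M\Delta_A$ and $(-1)^M\Delta^\tau_A$.
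\end{lem}
\begin{proof}
Expand the weight functions in Proposition \ref{expand} into fillings. The integral in a remainder is holomorphic at $u^*$, because every cycle through $0$ carries $p$ or $q$. So the order of each term at $u^*$ is bounded by that of the factors joining different chains.

Consider (A) and one factor $y=u_s-u_{s+1}-\ga$ of $Y$. Index the nodes of the chains $s$ and $s+1$ by level, as $a_l$ $(l\ge i)$ and $b_l$ $(l\ge j)$. Put $k=\max(i,j)$. The arrows with $\ell=\pm y$ are $a_l\to b_{l+1}$ and $b_l\to a_l$. Their number is $2(N-k)+1$ if $i<j$, and $2(N-k)$ otherwise. Apart from these arrows, taken for all factors of $Y$, no argument in $\Delta$ joining different chains vanishes at $u^*$.

The $N-k$ triangles $b_{l+1}\to b_l\to a_l\to b_{l+1}$, $k\le l<N$, have no common arrow. Each contains a backward arrow. So every term of either weight function is divisible by $y^{N-k}$. The total pole in $y$ is therefore at most simple, and it is absent unless $i<j$. If $i<j$ for every factor of $Y$, the chains are those of $v_A$. This proves (2) and the divisibility by $E$. In $W_A^\id(v_A)$, exactly the $N-k$ arrows $b_l\to a_l$ give factors vanishing at $y=0$.

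For $o=\ov\id$ we use instead the triangles $a_l\to a_{l-1}\to b_l\to a_l$, $k\le l<N$. None of them contains the arrow $a_{N-1}\to b_N$. This arrow is backward in every contributing filling, since $a_{N-1}$ lies in a row $\succeq s\succ s+1$. It gives the extra factor $y$.

In (B) only one arrow can have $\ell=\pm Y$. It goes from the $m$-th variable of chain $1$ to site $2$, so it occurs only at $v_A$. It is backward for $\ov\id$, and it is not backward in $W_A^\id$.
\end{proof}

Let $B_1$ be a bilinear form whose second space is $\cW_\om(\mu)$. Let $B_2$ be one whose first space is $\cW_\om(-\mu)$. We put
\[
(B_1\circ B_2)^{o,o'}_{IK}=\sum_J(B_1)^{o,o''}_{IJ}\,Q^{o''}_J(\mu;\om)\,(B_2)^{\ov{o''},o'}_{JK}.
\]
By Proposition \ref{known}(2), this does not depend on $o''$.

\begin{lem}\label{comp}
Let $B_1,B_2$ have leading coefficients $\chi_1,\chi_2$, and let $B_2^{\ov\id,\id}$ be holomorphic at $u^*$. Then $B_1\circ B_2$ has leading coefficient $(-1)^M\chi_1\chi_2/\Delta^\om_A$.
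\end{lem}
\begin{proof}
Let $f=W_I^\id$ and $g=W^\id_K$, and take $o''=\id$. Then $Y(B_1\circ B_2)(f,g)$ is holomorphic at $u^*$. Its value there is that of
\[
(YE^2\chi_1)\cdot\frac{f(v_A)}E\cdot\frac{B_2(S(v_A,\cdot),g)}E .
\]
Computing $S$ with the order $\ov\id$, we write the last factor as
\[
\sum_J\frac{W_J^{\ov\id}(v_A)}{YE}\,Q^{\ov\id}_J\cdot YB_2(W^\id_J,g).
\]
By Lemma \ref{lead}(1), its value at $u^*$ is that of $\chi_2S(v_A,v_A)g(v_A)/E$. Now use \eqref{orth}.
\end{proof}

\section{Inversion Formula}

In this section we invert $F$ as a kernel in the dynamical variables. Let
\[
F^*(u,\mu,\nu)=F(-u,-\mu,-\nu;\si,\tau)\big|_{\ga\to-\ga},\qquad \Psi^*=e(-(\mu,\nu)/\ga)F^*.
\]
Since $[x]$ is odd, $F^*$ is a bilinear form on $\cW_\si(\mu)\times\cW_\tau(\nu)$. For a form $B(u,\la,\mu)$ on $\cW_\tau(\la)\times\cW_\si(\mu)$ and for $\la-\nu\in\ga\cP$, we set
\[
Z_B(u,\la,\nu)=\int_{\cC_\si/\cQ}e\bigl((\la-\nu,\mu)/\ga\bigr)\;B(u,\la,\mu)\circ F^*(u,-\mu,-\nu)\,d\mu .
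\]
The measure has total mass one.

\begin{thm}\label{inv}
If $\cC_\si$ is admissible, then
\begin{equation}\label{inveq}
(Z_F)^{o,\bar o}_{IK}(u,\la,\nu)=(-1)^M\,\frac{\delta_{\la,\nu}\,\delta_{I,K}}{Q^o_I(\la;\tau)} .
\end{equation}
\end{thm}

We prove a more general statement, which is used again in Sections 6 and 7.

\begin{prop}\label{rigid}
Let $\Im\si$ be large compared with $|\Im\ga|$. Let $B$ be entire in $\la,\mu$ and meromorphic in $u$. Assume the following.
\begin{itemize}
\item[\rm(a)] $B$ is $\cQ$-periodic in $\mu$ and $1$-periodic in each $u_r$.
\item[\rm(b)] $e((\la,\mu)/\ga)B$ satisfies \eqref{E2}.
\item[\rm(c)] The poles of each $B^{o,\bar o}$ lie on hyperplanes $u_r-u_s=\ga x+w$, where $x\in\X$, $w\in\Z+\Z\tau+\Z\si$ and $w\notin\Z(\si-\tau-1)$.
\item[\rm(d)] $B$ has leading coefficient $(-1)^M\Delta_A$.
\end{itemize}
Then $Z_B^{o,\bar o}$ equals the right-hand side of \eqref{inveq}.
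\end{prop}
\begin{proof}
Put $Z=(Z_B)^{o,\bar o}_{IK}$. Choose $o''$ with first site $r$, and let $\mu'=\mu+\ga J_r$. Applied with $-\ga$ at the point $-u-\tau\delta_r$, equation \eqref{E1} reads
\[
\Psi^{*\,\ov{o''},\bar o}_{JK}(u+\tau\delta_r,-\mu,-\nu)=e\bigl(-d^o_r(K,\nu)\bigr)\,\Psi_{JK}^{*\,\ov{o''^+},\bar o}(u,-\mu',-\nu).
\]
We combine this with (b) and $Q_J^{o''}(\mu)=Q^{o''^+}_J(\mu')$, and shift the contour in each term. We obtain
\begin{equation}\label{ell}
Z(u+\tau\delta_r)=e\bigl(d^o_r(I,\la)-d^o_r(K,\nu)\bigr)Z(u),\qquad Z(u+\delta_r)=Z(u).
\end{equation}

Next choose $o''=\bar o$. By Theorem \ref{main}(2), $F^*$ satisfies (c). Hence the poles of $Z$ lie on hyperplanes as in (c). For generic parameters such a hyperplane determines $x$ and $w$. By \eqref{ell}, the polar set is invariant under adding $\Z+\Z\tau$ to $w$. But every class modulo $\Z+\Z\tau$ contains a multiple of $\si-\tau-1$. Therefore $Z$ has no poles.

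A non-zero entire function satisfying \eqref{ell} has all its multipliers in $p^\Z$. Write $\nu=\la+\ga\beta$ with $\la$ generic. Then $Z\ne0$ forces $I=K$, and then $(I_r,\beta)=0$ for all $r$. The $I_r$ span $\h$, so $\beta=0$. In that case the multipliers equal $1$, and $Z$ is independent of $u$.

At $\nu=\la$, the matrix $Z_B^{o,\bar o}$ is thus diagonal for every $o$. By \eqref{shap} and Lemma \ref{irred}, $Z_B=c\,\Sh$ with $c$ independent of $u$. Let $\Delta_A^*$ be $\Delta_A$ evaluated at $(-u,-\ga)$. By \eqref{g1},
\[
\Delta_A\Delta_A^*=(-1)^M\Delta_A^\tau\Delta^\si_A .
\]
So by (d) and Lemmas \ref{lead} and \ref{comp}, $Z_B$ has leading coefficient $\Delta_A^\tau$. Comparing with $\Sh$ on $(W_A^\id,W_A^\id)$ gives $c=(-1)^M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inv}]
$F$ satisfies (a)--(d) by Theorem \ref{main} and Lemma \ref{lead}. The identity extends from large $\Im\si$ by analytic continuation.
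\end{proof}

\begin{cor}\label{complete}
Let $\cC_\si$ be admissible and let $u^0,\la^0$ be generic. Let $(\phi_I)$ be finitely supported functions on $\la^0+\ga\cP$. Then a superposition $\psi$ of the solutions \eqref{sol} satisfies $\psi^o_I(u^0,\la)=\phi_I(\la)$ on $\la^0+\ga\cP$.
\end{cor}
\begin{proof}
Take \eqref{sol} with $o'=\bar o$, and with $u_r-u_r^0$ in place of $u_r$ in the exponent. Multiply by
\[
(-1)^MQ^{\bar o}_J(\mu;\si)\sum_{\nu,K}\Psi^{*\,o,\bar o}_{JK}(u^0,-\mu,-\nu)\,Q^o_K(\nu;\tau)\,\phi_K(\nu).
\]
Sum over $J$, integrate over a fundamental domain of $\cC_\si/\cQ$, and apply \eqref{inveq}.
\end{proof}

\section{Heat Equation}

In this section $\om=\tau+\si$, $\alpha(\mu)=e(|\mu|^2/2\ga)$ and
\[
\cG(\la,\mu,\nu)=F(u,\la,\mu;\tau,\om)\circ F(u,-\mu,\nu;\om,\si).
\]

\begin{thm}\label{heat}
The identity
\begin{equation}\label{heateq}
\int_\cC\alpha(\mu+\la-\nu)\,\cG(\la,\mu,\nu)\,d\mu=F(u,\la,\nu;\tau,\si)\int_\cC\alpha(\mu)\,d\mu
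\end{equation}
holds in each of the following situations.
\begin{itemize}
\item[\rm(1)] Case {\rm(A)} or {\rm(B)}, $\Im\ga<0$, and $\cC=\cC_\om$ is admissible.
\item[\rm(2)] Case {\rm(B)}, $\Im\ga>0$, and $\cC$ is the line $\mu_{12}\in\ga\R+x_0$, for almost every $x_0$.
\end{itemize}
\end{thm}

Let $B(u,\la,\nu)$ be the left-hand side divided by $\int_\cC\alpha$. We must show that $B=F$.

\subsection{Proof of (1)}
By analytic continuation we may take $p$ and $q$ small. We verify (a)--(d) of Proposition \ref{rigid}. Condition (a) is clear. Condition (c) follows from Theorem \ref{main}(2) with $o''=\bar o$. By Lemma \ref{comp} and \eqref{g2}, $\cG$ has leading coefficient $(-1)^M\Delta_A$. This does not depend on $\mu$, so (d) holds.

For (b) we follow the compatibility argument of \cite{FV1}. Up to a constant, $e((\la,\nu)/\ga)B$ is the integral of
\[
\alpha(\la)\alpha(\mu)\alpha(\nu)\,\Psi(u,\la,\mu;\tau,\om)\circ\Psi(u,-\mu,\nu;\om,\si).
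\]
Let $r$ be first in $o'$ and in $o''$, and put $\mu'=\mu+\ga J_r$. Shift $u_r$ by $\tau$. By \eqref{E2}, the first $\Psi$ is multiplied by $e(d_r^o(I,\la))$, and $(o'',\mu)$ becomes $(o''^+,\mu')$. In the second $\Psi$ we write $\tau=\om-\si$. Then \eqref{E1}, \eqref{E2} and \eqref{dfirst} give
\[
\alpha(\mu)\alpha(\nu)\,\Psi^{\ov{o''},o'}_{JK}(u+\tau\delta_r,-\mu,\nu)
=\alpha(\mu')\alpha(\nu+\ga K_r)\,\Psi_{JK}^{\ov{o''^+},o'^+}(u,-\mu',\nu+\ga K_r).
\]
Changing the variable to $\mu'$ in each term proves (b). Hence $Z_{B-F}=0$.

To deduce $B=F$, fix generic $u$ and $\la$. Both $B$ and $F$ have the following property.
\begin{itemize}
\item[(e)] The function is holomorphic at $p=q=0$. Each Taylor coefficient is a Fourier series in the second dynamical variable, with exponents in finitely many translates of $\cQ_+$.
\end{itemize}
For $F$ the Taylor coefficients are trigonometric polynomials in both variables. For $B$, move the contour to $\h_\R+iy$, with a fixed $y$ deep in the dominant chamber. There each Taylor coefficient of $\cG$ is a trigonometric polynomial in $\nu$, and its exponents in $\mu$ lie in a translate of $\cQ_+$. The normalized Gaussian integral sends $e((\beta,\mu))$ to $e((\beta,\nu-\la)-\ga|\beta|^2/2)$. This gives (e).

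Suppose that $B\ne F$. Take a non-zero Taylor coefficient of $B-F$ of lowest total degree. Let $D\,e((\beta,\mu))$ be one of its non-zero terms, with $\beta$ minimal in the dominance order. At $q=0$, the matrix $Q(\mu;\si)$ begins with $e(2m(\rho,\mu))$ times an invertible diagonal matrix $Q_\infty$. At $p=q=0$, the matrix $F^*(u,-\mu,-\nu)$ begins with $e(-m(\rho,\mu))F^*_\infty(\nu)$. Here $F_\infty^*$ is the transpose of a matrix $F_\infty$ at $(-u,-\ga)$.

We put $\nu=\la+\ga(\beta+m\rho)$ in $Z_{B-F}=0$ and take the same Taylor coefficient. This gives $DQ_\infty F_\infty^*(\nu)=0$. By Corollary \ref{det} we get $D=0$, a contradiction. \qed

\subsection{Proof of (2)}
We identify $\mu$ with $\mu_{12}$, and likewise $\la$ and $\nu$. The poles of $\cG$ lie on the segments
\[
\Sigma_{jk}=\ga[-c_0,c_0]+j+k\om,\qquad j,k\in\Z.
\]
We enlarge $c_0$ so that the segments also contain the translates of the poles by all $\pm\ga J_r$. The segments are disjoint for generic $\om$, and for all $\om$ with large imaginary part.

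\medskip\noindent{\it Step 1. The residues on each segment add up to zero.}
Let $H$ be the sum of the residues of $\alpha(\mu+\la-\nu)\cG$ on $\Sigma_{jk}$. The computation in the proof of (1) shows that $H$ satisfies (b).

Let $T$ be the translation of $\nu$ by the simple root. Since $\cG$ is $T$-invariant, the entries of $H/\alpha(\la-\nu)$ are finite sums of generalized eigenfunctions of $T$. The eigenvalues lie in a fixed finite subset of $\C^\times$. The set of eigenvalues that actually occur does not depend on $o,o'$, because the $R$-matrices are $T$-invariant.

Written for $H/\alpha(\la-\nu)$, equation \eqref{E2} has a multiplier that depends on $\nu$ only through $e((K_r,\nu))$. The operator $T$ multiplies this by $e(-\La_r)$. So the set of eigenvalues is stable under multiplication by $e(-\La_r)$. As $\La_r$ is irrational, the set is empty, and $H=0$. By continuity this holds whenever the segments are disjoint.

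\medskip\noindent{\it Step 2. Deformation of the line.}
The variable $\mu$ enters $\cG$ only through $2m$ ratios $[\mu+y]_\om/[\mu+\ga x]_\om$ under the integral signs. By Lemma \ref{graph} it suffices to bound them for $e(y)$ in a compact set. Hence $|\cG|\le Ce^{C|\mu|}$ at any fixed distance from the segments, uniformly for small $p,q$.

For almost every $x_0$, the distance from $\cC$ to $\Sigma_{jk}$ is at least $c(1+|k|)^{-2}$. The bound on $\cC$ then gains only a polynomial factor, so the integral converges. By Step 1 we may replace $\cC$ by any path that stays at bounded distance from $\ga\R$, keeps a fixed distance from the segments, and has bounded length per unit height.

With such a path, (a)--(d) follow as in the proof of (1). For (a), a shift of $\nu$ by a root only translates the path. For (d), the bound extends to $Y\cG$ near $u^*$ by the maximum principle.

\medskip\noindent{\it Step 3. Dependence on $p$ and $q$.}
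For $\om$ near $\om_0$, we transport the path by $\mu\mapsto\mu+(\om-\om_0)\Im\mu/\Im\om_0$. This shows that $B$ is meromorphic in $(\tau,\si)$ wherever the segments are disjoint. That set is connected, since it is stable under $\tau\mapsto\tau+t\ga$ and $\si\mapsto\si+t\ga$ for $t>0$. So we may take $p,q$ small.

Fix generic $u,\la$. Then $B$ is single-valued and bounded for small $p,q\ne0$, hence holomorphic at $p=q=0$. Let $\nu\in\ga\R+[0,2]$ with $|\Im\nu|\le\Im\si/2$. The dynamical factors containing $\nu$ are then $O(e^{\pi|\Im\nu|})$, so $|B|\le Ce^{C|\nu|}$. We apply Cauchy's estimate with $|q|$ a small multiple of $e^{-4\pi|\Im\nu|}$. It shows that each Taylor coefficient grows at most exponentially in $\nu$. Being entire and periodic, the coefficient is a trigonometric polynomial. Thus (e) holds, and $B=F$ follows as in the proof of (1). \qed

\medskip\noindent{\it Remark.}
In (B), call a state \emph{allowed} if $\La_s\notin\{0,\dots,k_s-1\}$ for all $s$. By the proof of Theorem \ref{main}(1), $F_{IJ}$ is regular in $\La$ when $I$ or $J$ is allowed. So for allowed $I,K$, identity \eqref{heateq} extends by continuity to all real $\La$. The states $J$ that are not allowed have $Q_J=0$. This covers the finite-dimensional representations. Taking $n=2$, $\La_2=0$ and $I=K=A$ covers $n=1$, because the factors of site $2$ cancel by \eqref{g1}.

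\subsection{The Felder--Varchenko conjecture}\label{secFV}
Let $u^{FV}$, $Q^{FV}$ and $\alpha^{FV}(x)=e^{-\pi ix^2/4\eta}$ be the universal hypergeometric function, the Shapovalov form and the Gaussian of \cite{FV1}. The highest weights are generic and real with $\sum_s\La_s=2m$, and $\Im\eta<0$. We write $\si$ for the step. The conjecture of \cite{FV1} asserts the following identity for some constant.

\begin{cor}\label{FVconj}
For all $m,n\ge1$ and almost every $\epsilon$,
\begin{multline*}
\alpha^{FV}(\la)\,\alpha^{FV}(\nu)\sum_J\int_{2\eta\R+\epsilon}u^{FV}_{IJ}(z,\la,\mu,\tau,\om)\,Q^{FV}_J(\mu,\om)\,u^{FV}_{JK}(z,-\mu,\nu,\om,\si)\,\alpha^{FV}(\mu)\,d\mu\\
=m!\,(-2\pi i)^m\,e^{-2\pi i\eta m(m+1)}\,\frac{2\eta}{\sqrt{i\eta}}\;u^{FV}_{IK}(z,\la,\nu,\tau,\si).
\end{multline*}
\end{cor}
\begin{proof}
Put $\ga=-2\eta$ and $u_s=z_s+\eta\La_s$. The dynamical variable of \cite{FV1} is our $-\la_{12}$. The weight function and the mirror weight function of \cite{FV1} are $W_I^\id$ and $W_I^{\ov\id}$, each multiplied by
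\[
\prod_{a<b}\frac{[v_a-v_b]}{[v_a-v_b-\ga]}\prod_{a,s}\frac1{[u_s-v_a]} .
\]
By \eqref{g1}, these two multipliers turn the phase function of \cite{FV1} into $h^{m(m+1)/2}\Delta$. Both integrals are continued analytically from the same torus. Hence
\[
u^{FV}=m!\,h^{m(m+1)/2}\,\Psi^{\id,\ov\id},\qquad Q_J^{FV}=(-2\pi i)^mQ_J^{\ov\id}.
\]
Finally $\int\alpha^{FV}=2\eta/\sqrt{i\eta}$. Apply Theorem \ref{heat}(2) and the remark above.
\end{proof}

For $m=1$ the constant is $-2\pi\sqrt{4i\eta}\,e^{-4\pi i\eta}$, in agreement with \cite{FV2}.

\section{Modular Relation}

In this section we lift \eqref{g3} to the integrals. We use three rescaled functions.
\begin{itemize}
\item $F^{(1)}$ is $F$ with moduli $(-1/\tau,-\si/\tau)$, and with $u,\la,\mu,\ga$ divided by $-\tau$.
\item $Q^{(1)}$ is $Q$ with modulus $-\si/\tau$ and the same rescaling.
\item $F^{(2)}$ is $F$ with moduli $(\tau/\si,-1/\si)$, and with $u,\la,\mu,\ga$ divided by $\si$.
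\end{itemize}

\begin{thm}\label{modular}
Let $\Im(\tau/\si)>0$, $\Im(\tau/\ga\si)<0$ and $\Im(-\si/\tau)>Nc_0|\Im(\ga/\tau)|$. There is a constant $C\ne0$, independent of $u,\la,\nu$ and of the states and orders, such that
\begin{multline*}
C\,F^{o,o'}_{IK}(u,\la,\nu;\tau,\si)=e\Bigl(\frac{\ga\varpi(u)}{2\tau\si}-\frac{\xi^o_I(u,\la)}{2\tau}-\frac{\xi^{o'}_K(u,\nu)}{2\si}\Bigr)
\int_{\tau\h_\R+\si\rho/N}e\Bigl(-\frac{|\mu+\si\la+\tau\nu|^2}{2\ga\tau\si}\Bigr)\\
\times\sum_JF^{(1)\,o,o''}_{IJ}(u,\la,\mu)\,Q_J^{(1)\,o''}(\mu)\,e\Bigl(\frac{\xi_J^{\ov{o''}}(u,-\mu)}{2\tau\si}\Bigr)F^{(2)\,\ov{o''},o'}_{JK}(u,-\mu,\nu)\,d\mu .
\end{multline*}
\end{thm}

For one-dimensional integrals this is the first modular relation of \cite[\S3]{FV2}, where a different contour is used.

\begin{proof}
Let $B$ be the right-hand side. The parameter domain is connected, since its fibres in $\ga$ are convex and non-empty. By analytic continuation we may therefore take $\ga<0$ real, and multiply a given pair $(\tau,\si)$ by a large positive number. We verify (a)--(d) of Proposition \ref{rigid}.

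\medskip\noindent{\it Step 1. Convergence and periodicity in $\nu$.}
We use Jacobi's formula and Lemma \ref{quad}. Up to constants, the three factors containing $\xi$ have the following effect.
\begin{itemize}
\item The first weight function of $F^{(1)}$ becomes $e\bigl(\frac{\fq_0-2(\la,V)}{2\tau}\bigr)W^o_I(v,u,\la;\tau)$.
\item The second weight function of $F^{(2)}$ becomes $e\bigl(\frac{\fq_0-2(\nu,V)}{2\si}\bigr)W^{o'}_K(v,u,\nu;\si)$.
\item The first weight function of $F^{(2)}$ becomes $e\bigl(-\frac{\fq_0+2(\mu,V)}{2\tau\si}\bigr)$ times the rescaled weight function of modulus $-\si/\tau$.
\end{itemize}
So the integrand is a composite of two bilinear forms, and it does not depend on $o''$. Along the contour the sum over $J$ grows at most exponentially, while the Gaussian decays. The integrand is invariant under $(\mu,\nu)\mapsto(\mu-\tau\beta,\nu+\beta)$ for $\beta\in\cQ$. Hence $B$ is $\cQ$-periodic in $\nu$.

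\medskip\noindent{\it Step 2. Shifts of $u_r$.}
The function $e((\la,\nu)/\ga)B_{IK}$ is the integral of $\sum_Je(\Phi_J/2\tau\si)\Psi^{(1)}_{IJ}Q^{(1)}_J\Psi^{(2)}_{JK}$, where
\[
\Phi_J=\ga\varpi-\si\xi_I(u,\la)+\xi_J(u,-\mu)-\tau\xi_K(u,\nu)-\frac{\si^2|\la|^2+|\mu|^2+\tau^2|\nu|^2}\ga .
\]
Put $\Theta^o_{w,I}(u,\la)=\ga\varpi(u)-w\,\xi^o_I(u,\la)-w^2|\la|^2/\ga$. If $r$ is first in $o$, then Lemma \ref{quad} and \eqref{dfirst} give
\begin{equation}\label{Theta}
\Theta^o_{w,I}(u+w\delta_r,\la)=\Theta^{o^+}_{w,I}(u,\la+\ga I_r).
\end{equation}

Shift $u_r$ by $\tau$, with $r$ first in $o'$. Then $\Psi^{(1)}$ is unchanged. By \eqref{E2}, $\Psi^{(2)}$ is multiplied by $e(d_r(J,-\mu)/\si)$, and $(o',\nu)$ becomes $(o'^+,\nu+\ga K_r)$. The term $\xi_J$ cancels this multiplier, and the term $\xi_I$ produces $e(d^o_r(I,\la))$. The remaining terms agree by \eqref{Theta} with $w=\tau$. This proves (b).

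Shift $u_r$ by $1$, with $r$ first in $o''$. By \eqref{E2} and \eqref{E1}, $\Psi^{(1)}$ and $\Psi^{(2)}$ are multiplied by $e(-d_r(I,\la)/\tau)$ and $e(-d_r(K,\nu)/\si)$. In both, $(o'',\mu)$ becomes $(o''^+,\mu+\ga J_r)$. The terms $\xi_I$ and $\xi_K$ cancel the two multipliers. The remaining terms agree by \eqref{Theta} with $w=-1$, applied at $u+\delta_r$. Changing the variable in each term completes the proof of (a).

\medskip\noindent{\it Step 3. Poles.}
Take $o'=o''=\bar o$ and apply Theorem \ref{main}(2). The poles of $F^{(1)}$ have $w\in j+k\si+\Z\tau$. Those of $F^{(2)}$ have $w\in j\tau-k+\Z\si$. In both cases $j,k\ge0$ and $(j,k)\ne(0,0)$. No such $w$ is a multiple of $\si-\tau-1$. This proves (c).

\medskip\noindent{\it Step 4. Leading coefficient.}
Let $\sum^\pm$ denote the sum over the arguments $x$ of the factors of $\Delta$, with a minus sign for the denominator. Level $l$ has total weight $lm$, and expanding the squares gives
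\[
\sum_{a\lessdot b}\La_b(\tv_b-\tv_a)^2-\sum_{a\ne b}(\tv_a-\tv_b)^2=|V|^2+\varpi .
\]
The second sum runs over ordered pairs of variables of equal level. Hence, up to additive constants,
\[
\textstyle\sum^\pm x=0,\qquad \sum^\pm x^2=2\fq_0,\qquad \sum^\pm x^3=-3\ga(|V|^2+\varpi).
\]
We now apply Lemma \ref{comp}, identity \eqref{g3} and Step 1. The terms $\fq_0$ and $\varpi$ cancel. The leading coefficient of the whole integrand is a non-zero constant times
\[
e\Bigl(-\frac{|\mu+\si\la+\tau\nu+\ga V(v_A)|^2}{2\ga\tau\si}\Bigr)\Delta_A .
\]
The integral of this Gaussian is a non-zero constant. So $B/C$ satisfies (d) for a constant $C\neq0$, which is holomorphic in $\tau,\si,\ga$. Proposition \ref{rigid} gives $Z_{B/C-F}=0$.

\medskip\noindent{\it Step 5. Conclusion.}
Take $\la$ generic with all $\Im\la_{ij}\ne0$. On $\mu\in\h_\R+iy$ we expand
\begin{align*}
e(-m(\rho,\mu))\,(B/C-F)(u,\la,\mu)\,Q(\mu;\si)&=\sum_{\beta\in\cP}D_\beta\,e((\beta,\mu-iy)),\\
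e(m(\rho,\mu))\,F^*(u,-\mu,-\nu)&=\sum_{\beta\in\cP} X_\beta(\nu)\,e((\beta,\mu-iy)).
\end{align*}
The $D_\beta$ are bounded. The equation $Z_{B/C-F}=0$ says that
\[
\sum_{\beta'}D_{\beta-\beta'}X_{\beta'}(\la+\ga\beta)=0\qquad\text{for all }\beta\in\cP .
\]
Since $\ga$ is real, all the points $\la+\ga\beta$ lie in $\la+\h_\R$. On this set $F_\infty^*$ has a bounded inverse, by Corollary \ref{det} and periodicity.

Choose $y$ deep in the dominant chamber, and then $p,q$ small. Then $X_0$ is close to $F_\infty^*$ on $\la+\h_\R$, and
\[
\sum_{\beta'\ne0}\sup_{\la+\h_\R}\|X_{\beta'}X_0^{-1}\|\le\tfrac12 .
\]
Therefore $\sup\|D_\beta\|\le\frac12\sup\|D_\beta\|$. All $D_\beta$ vanish, and $B=CF$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{graph}}

First let the graph be finite and let $\varphi=t^k$ with $k\in\Z^M$. Write $|k|=\sum|k_a|$. Then $\mathcal J=\sum_f\prod_\varepsilon(sc_\varepsilon)^{f_\varepsilon}$. The sum runs over the non-negative integer flows $f$ with net outflow $-k_a$ at each vertex $a\ge1$.

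Let $n_0$ be the number of simple cycles, and multiply $\mathcal J$ by $\prod_Z(1-s^{|Z|}c_Z)$. The coefficient of a flow $f$ becomes $\sum(-1)^{|\mathcal S|}$, summed over the sets $\mathcal S$ of cycles with $f-\sum_{Z\in\mathcal S}1_Z\ge0$.

Suppose that $f\ge n_0$ on all edges of some cycle. Adding or removing this cycle preserves the condition on $\mathcal S$, so the coefficient vanishes. Otherwise the edges with $f\ge n_0$ form an acyclic graph. On it, $f$ splits into at most $|k|+{\rm const}$ paths, each of length at most $M$.

The product is thus a polynomial in the $sc_\varepsilon$ of degree at most $M|k|+{\rm const}$. It is bounded independently of $k$ when all $|sc_\varepsilon|\le1/2$. So it is $O((2R)^{M|k|})$ when all $|sc_\varepsilon|\le R$, for any $R\geq1$.

In general, fix such an $R$ and put $R'=2(2R)^M$. Move all but finitely many factors of the denominator into $\varphi$, so that $\varphi$ stays holomorphic on $1/R'\le|t_a|\le R'$. Its Laurent coefficients are at most $R'^{-|k|}\max|\varphi|$. The sum over $k$ therefore converges uniformly, and all the assertions follow. \qed

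\section{Proof of Proposition \ref{expand}}

By Lemma \ref{graph}, all terms are meromorphic in the parameters. In (B) we let the $\La_s$ vary freely, since the relation $\sum_s\La_s=2m$ is not used here. We may thus assume that $|h|>1$ in (A), and that $|h|<1<|h^{\La_s}|$ in (B). Put $z_s=e(u_s)$. We also assume that $|z_r|\ll|z_s|$ for $r\prec s$, and that $p,q$ are very small.

Then \eqref{defF} is an integral over a torus. In (A), a variable of level $l$ in row $s$ has radius $|h|^{(N-l)/2}|z_s|$. In (B), the variables of row $s$ have nearly equal but distinct radii between $|z_s|$ and $|h^{\La_s}z_s|$.

We treat the rows in the order $o$. We shrink the circles of row $s$ by a common factor, until their radii are of size $\varrho_s$. Here $\varrho_r\ll\varrho_s\ll\min_j|z_j|$ for $r\prec s$. When a pole is crossed, we add the residue and go on shrinking in both terms. We call the sites, and the variables fixed by residues, \emph{frozen}. A pole can be crossed only if it comes from an arrow that goes from a frozen node to an unfrozen variable $b$ of the current row.

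We claim that the frozen nodes always form chains, and that each crossed pole is simple and appends $b$ to a chain. Consider the chain at site $j$.

In (A), let $b$ have level $l$. There are three possible poles.
\begin{itemize}
\item A node of level $l$ in the chain gives a pole at $v_b=u_j+\ga$. The wheel condition for $W_J^{o'}$ cancels it.
\item A node of level $l-1$ gives a pole at $v_b=u_j-\ga$. The wheel condition cancels this one too.
\item A node of level $l+1$ gives a pole at $v_b=u_j$. If the chain has a node $a$ of level $l$, the factor $[v_a-v_b]_\si$ from \eqref{g1} cancels it. Otherwise this pole appends $b$ to the chain.
\end{itemize}

In (B), let the chain have $k$ variables. The possible poles are at $u_j,u_j+\ga,\dots,u_j+k\ga$. The factors $[v_a-v_b]_\si$ cancel all but the last one. This proves the claim.

Each residue replaces one factor $G(0)$ by $-\lim 2\pi ix\,G(x)$. While a row shrinks, the successive positions of each chain are passed in order. Hence every filling of $I$ for which no chain arrow of $v_L$ is backward is reached exactly $I!$ times. The other fillings contribute $0$ to $W_I^o(v_L)$. So the terms with all variables frozen give the stated sum over $L$.

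The other terms are the remainders. In each of them the unfrozen circles are much smaller than all the frozen points. Therefore every edge without $p,q$ between a frozen and an unfrozen node is now directed towards $0$.

Finally let $p=q=0$. In a remainder we may then scale all unfrozen circles towards zero. Fix a filling of $J$. For each pair consisting of a frozen and an unfrozen node, the integrand has equally many sines in the numerator and in the denominator. So it stays bounded.

Now multiply by $e(m(\rho,\mu))$ and let $\mu\to\infty$. The dynamical factor of $W_J^{o'}$ for $a\lessdot b$ becomes a constant times $(t_a/t_b)^{1/2}$. Some row of $J$ contains an unfrozen variable. Going down from its site, we find such a pair with $b$ frozen and $a$ unfrozen. For this pair the factor is smaller than a sine by the order of $t_a$. The integrand therefore tends to zero under the scaling, and the limit of the remainder vanishes. \qed

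\end{document}
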